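# Uniqueness and Its Limits in Competitive Disclosure

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks when competition through information disclosure has a unique outcome. Firms with independent product values commit to signals, and a consumer chooses the highest posterior mean. The standard predictions for three or more firms assume that identical firms behave identically. We prove that they must: for any number of firms and any common prior, the game has exactly one Nash equilibrium. The result extends to consumers who choose several products or compare a random subset. It does not extend to heterogeneous firms, even generically. With three firms, an open set of priors admits equilibria with different market shares.

**JEL Classifications:** C72, D83, L13

**Keywords:** information design, competing senders, asymmetric equilibrium

> Things which are equal to the same thing are also equal to one another.
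>
> Euclid, *Elements*

## 1. Introduction

Many organizations compete by deciding what their audience gets to learn. Schools set grading policies for graduates who seek the same jobs. Drug makers design trials for rival treatments. Software vendors decide how much of a product a free version reveals. Each controls the evidence about its own offering, and each wants to look best.

The benchmark model of such markets has a unique *symmetric* equilibrium, and its main lessons, including that competition promotes disclosure, describe this equilibrium. The restriction to symmetry may matter. Identical firms might specialize, with one running a demanding test while another stays vague. Price competition among identical firms does support a continuum of asymmetric equilibria. For disclosure, specialization has been ruled out with two firms. To our knowledge, the question has remained open with three or more, as has the question of whether heterogeneous firms generically have a unique equilibrium.

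We answer both. First, two firms with the same prior must disclose identically wherever they can win, whatever their rivals' priors. Consequently, a market of identical firms has exactly one equilibrium. The prior may be discrete, continuous, or neither.

Second, uniqueness fails in the smallest heterogeneous market where market shares could be indeterminate. With three firms, an open set of priors admits two equilibria with different market shares.

Our method adapts the one that Boleslavsky and Krasteva (2025) apply to search markets. They summarize a firm's competitive environment by an endogenous payoff function and support its strategy with a convex multiplier. The multiplier is affine across an entire interval of partial disclosure, *including any gap in the support*. They use this rigidity to reduce symmetric equilibrium to a scalar crossing condition. We apply it to the difference between two firms' multipliers, showing that any asymmetry starts an oscillation that cannot die out. With heterogeneous firms we also reach a scalar condition, but it can cross twice.

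**Related Literature.** Boleslavsky and Cotton (2015) study two senders with binary values. Uniqueness among symmetric equilibria is established by Hulko and Whitmeyer (2017) for binary priors, Au and Kawai (2020) for finite priors, and Hwang, Kim, and Boleslavsky (2019) for regular continuous priors.

The closest paper is Du, Tang, Wang, and Zhang (2024). They prove existence with heterogeneous atomless priors, characterize equilibria by duality, and exclude asymmetric equilibria for two identical firms. Hwang and Hwang (2025, Section 2) cite this last result when noting the difficulty of asymmetric equilibria. Banerjee, Munagala, Shen, and Wang (2026) bound welfare across all equilibria without determining how many there are.

In the General Lotto game only the mean is constrained, so multipliers are affine. There, Liu, Ni, Shen, Wang, and Zhang (2024) prove uniqueness on one battlefield when the largest budget is shared. Under Bayes plausibility, multipliers can have infinitely many kinks, located differently for different firms.

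The multiplier is due to Dworczak and Martini (2019); see also Dizdar and Kováč (2020). Isolating two players and treating the others as their common environment is an idea used for auctions by Chawla and Hartline (2013).

## 2. Setup

**Market.** There are $n\ge2$ firms with independent product values. Firm $i$'s value has prior $F_i$, which has compact support and is not a point mass.

**Information Design.** Each firm chooses a signal about its own value. Equivalently, it chooses a distribution $G_i$ of posterior means from $\mathrm{MPC}(F_i)$, the mean-preserving contractions of $F_i$. Let $C_G(t)=\int(v-t)^+dG(v)$. Then $G\in\mathrm{MPC}(F)$ exactly when the means agree and $C_G\le C_F$. We write $G\{v\}$ for the mass at $v$.

**Choice.** Firms are ranked by posterior mean, with ties broken uniformly. Position $r$ earns $w_r$, where
$$1=w_1\ge\dots\ge w_n=0,\qquad w_r^2\ge w_{r-1}w_{r+1}\quad(1<r<n).$$
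The benchmark is $w=(1,0,\dots,0)$, in which payoffs are market shares. The assumption also covers selection of the best $k<n$ products. It covers choice from a uniformly drawn consideration set of size $k\ge2$ as well, since then $w_r\propto\binom{n-r}{k-1}$.

**Equilibrium.** Firms move simultaneously, and we study all Nash equilibria. A lottery over feasible distributions is equivalent to its average, so mixed strategies add nothing.

## 3. Preliminary Analysis

**Firm's Decision.** Let $U(p)$ be a firm's expected prize when each rival $j$ ranks below it independently with probability $p_j$. Break ties using independent uniform draws $\xi$. Posterior mean $v$ then earns
$$u_i(v)=\int_0^1U\big((G_j(v-)+\xi\,G_j\{v\})_{j\ne i}\big)\,d\xi. \tag{1}$$
This payoff is nondecreasing, but we cannot assume that it is otherwise regular. The following version of the Dworczak–Martini conditions needs only monotonicity. All proofs are in the Appendix.

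**Lemma 1** (Multiplier). *Let the support of $F$ have convex hull $[0,1]$, let $u:[0,1]\to[0,1]$ be nondecreasing, and let $G$ maximize $\int u\,dG$ over $\mathrm{MPC}(F)$. There is a bounded, nondecreasing, convex $\phi$ on $[0,1]$ such that:*

1. *$\phi(v)\ge u(v+)$ for $v<1$, and $\phi(1)\ge u(1)$ if $F\{1\}>0$;*
2. *$\phi=u$, $G$-almost surely;*
3. *$\phi$ is affine on every open interval on which $C_G<C_F$;*
4. *$\phi$ is continuous, except possibly at $1$ when $G\{1\}=F\{1\}>0$.*

**Two Firms and Their Rivals.** Fix firms 1 and 2. Suppose each firm $j\ge3$ ranks below them independently with probability $p_j$, and let $N$ count those that rank above. Define
$$S=\mathbb E\,w_{N+1},\qquad R=\mathbb E\,[w_{N+1}-w_{N+2}].$$
Thus $R$ is the gain from beating the other member of the pair. Write $S(v)$ and $R(v)$ for their values at $p_j=G_j(v)$. Then
$$u_1(v+)=S(v)-R(v)(1-G_2(v)),\qquad u_2(v+)=S(v)-R(v)(1-G_1(v)). \tag{2}$$

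**Lemma 2** (Stakes). *$S$ is nondecreasing in $p$. Where $S>0$, the ratio $\theta=R/S\in[0,1]$ is nonincreasing in $p$. If $S>0=R$, then $S=1$.*

## 4. Equilibrium Information Disclosure

### 4.1 Equal Treatment

If $S(v)=0$, posterior mean $v$ earns nothing for either member of the pair. Everywhere else, their strategies coincide.

**Proposition 1** (Equal Treatment). *Let $F_1=F_2$, with the other priors arbitrary. Consider an equilibrium in which firms 1 and 2 each earn less than $1$. Then $C_{G_1}(v)=C_{G_2}(v)$ and $G_1(v)=G_2(v)$ whenever $S(v)>0$.*

To see the logic, let
$$\Delta=G_1-G_2,\qquad D=C_{G_1}-C_{G_2},\qquad \psi=\phi_1-\phi_2.$$
The means agree, so $D$ is the integral of $\Delta$. Consider a maximal interval on which $D>0$. Firm 2 has slack in its constraint there, because it could have copied firm 1. Hence $\phi_2$ is affine and $\psi$ is convex.

If neither support has gaps, (2) gives $\psi=-R\Delta$. Since $\Delta$ passes from positive to negative, $\psi$ passes from negative to positive, and convexity keeps it positive. The distributions therefore still differ when $D$ returns to zero. A new interval begins at once, with the roles reversed.

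A proof must allow for gaps, and it must exclude infinitely many shrinking reversals. The next lemma does both.

**Lemma 3** (Persistence). *Let $M_1,M_2$ be finite measures on $[0,1)$. Put $\Delta(v)=M_1[0,v]-M_2[0,v]$ and $D(v)=\int_0^v\Delta$, and suppose $D(1)=0$. Let $\psi$ be continuous on $[0,1]$, and let $R\ge0$ be bounded on $[0,1)$. Assume:*

- *(a) $\psi$ is convex on each component of $\{D>0\}$ and concave on each component of $\{D<0\}$.*
- *(b) $\psi+R\Delta\le0$ holds $M_1$-almost everywhere, and $\psi+R\Delta\ge0$ holds $M_2$-almost everywhere.*
- *(c) Some $q$ satisfies $D(q)\Delta(q)<0<D(q)\psi(q)$. On $[q,1)$, $R>0$ wherever $\Delta\ne0$, and $R/S$ is nonincreasing for some positive, bounded, nondecreasing function $S$.*

*Then, possibly after exchanging $M_1$ with $M_2$ and negating $\psi$, there is $p\in[0,1)$ such that*
$$D>0\text{ on }(p,1),\qquad \psi(p)\le0\le\Delta(p),\qquad \Delta(1-)<0<\psi(1).$$

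An asymmetry therefore survives to the very top of the prior's support. If the prior has no atom there, this is already a contradiction. Otherwise the firms hold different atoms at the top, which a separate argument excludes.

### 4.2 Identical Firms

**Proposition 2** (Uniqueness). *If $F_1=\dots=F_n$, the game has exactly one equilibrium, and it is symmetric.*

Proposition 1 delivers symmetry. Lemma 3, run from the top of the support downward, then shows that two symmetric equilibria coincide.

The known results about the symmetric equilibrium of the benchmark thus require no equilibrium selection. For example, if $F$ is continuous and $F^{n-1}$ is convex on the hull of its support, then full disclosure is the only equilibrium.

## 5. Limits of Uniqueness

With two firms the game is constant-sum, so all equilibria give the same market shares. With three firms this fails, even on open sets of priors.

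**Proposition 3** (Robust Multiplicity). *Let $n=3$ and $w=(1,0,0)$. There are at least two equilibria, giving firm 1 different market shares, for every market in:*

- *(i) a nonempty open set of triples $(F_1,F_2,F_3)$ of priors on $\{0,\frac14,\frac12,\frac34,1\}$;*
- *(ii) a nonempty set of pairs $(f_A,f_B)$ of positive continuous densities on $[0,1]$, open in the supremum norm, where firm 1 has density $f_A$ and firms 2 and 3 have density $f_B$.*

In the construction, firm 1 plays $A$ and its rivals both play $B$. The multipliers $B^2$ and $AB$ are piecewise affine. One parameter describes disclosure at the bottom, and Bayes plausibility then determines each successive piece. One condition remains at the top. When firm 1 is initially much weaker than its rivals and then catches up, this condition is non-monotone in the parameter.

## 6. Information vs. Prices

In Varian's (1980) model of sales, three or more identical firms have a continuum of asymmetric equilibria (Baye, Kovenock, and de Vries, 1992). Some firms partly withdraw from competition by placing mass on the monopoly price. Nothing requires a firm to offset that mass elsewhere. With disclosure, extra mass on bad news must be balanced by good news, so $D$ must return to zero. This requirement drives Lemma 3.

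With heterogeneous firms the comparison reverses. Generic all-pay contests, close relatives of the model of sales, have uniquely determined payoffs (Siegel, 2009). The multiplier plays the part of a contestant's cost function, but it is itself an equilibrium object. Proposition 3 shows that the same priors can support different multipliers and different payoffs.

## 7. Concluding Remarks

Restricting attention to symmetric equilibrium loses nothing when firms are identical. With heterogeneous firms, the priors alone may not determine market shares. The two equilibria we construct are close to each other, and we do not determine how far apart they can be on an open set of priors. Our analysis also leaves out sequential search, where conjectured differences between firms can affect the order of visits.

## Appendix

We use three published facts.

- **(F1)** If $C_\nu\le C_F$, then some $G\in\mathrm{MPC}(F)$ first-order dominates $\nu$ (Shaked and Shanthikumar, 2007, Theorem 4.A.6).
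- **(F2)** Maximize a linear function $f$ on a convex set subject to $g\le0$, where $g$ is affine with values in an ordered normed space. If the value is finite and $-g$ is somewhere interior to the positive cone, then there is a positive linear functional $L$ such that $f-L(g)$ never exceeds that value on the convex set (Luenberger, 1969, §8.3, Theorem 1).
- **(F3)** A compact, quasiconcave, payoff secure game whose payoff sum is upper semicontinuous has a pure equilibrium (Reny, 1999, Corollary 3.3). Payoff security means that, at any profile and for any $\varepsilon>0$, each player has a strategy earning at least her current payoff minus $\varepsilon$ against all nearby rival profiles.

### Proof of Lemma 1

Let $\Pi=\int u\,dG$. Put $X=[0,1]$ if $F\{1\}>0$, and $X=[0,1)$ otherwise. Dividing $C_G(t)\le C_F(t)$ by $1-t$ and letting $t\uparrow1$ gives $G\{1\}\le F\{1\}$. Hence $G$ is concentrated on $X$.

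*Step 1: Construction.* For $x\in X$, the function $k_x(t)=(x-t)^+/C_F(t)$ is bounded on $[0,1)$. Consider finitely supported distributions $\nu$ on $X$. If $\int k_x\,d\nu(x)\le1$ pointwise, then (F1) and monotonicity give $\int u\,d\nu\le\Pi$.

The point mass at $0$ satisfies this constraint with uniform slack. By (F2), a positive linear functional $L$ on the bounded functions satisfies
$$\phi(x):=\Pi+L(k_x-1)\ge u(x)\qquad(x\in X).$$
The function $\phi$ is convex and nondecreasing, hence continuous on $[0,1)$. This proves part 1.

*Step 2: Complementary slackness.* Obtain $\nu_j$ by rounding a draw from $F$ down to a multiple of $2^{-j}$. Then $\int\phi\,d\nu_j=\Pi+L(C_{\nu_j}/C_F-1)\le\Pi$. Monotone convergence gives $\int\phi\,dF\le\Pi$.

Write $\phi(x)=\phi(0)+\int_{[0,1)}(x-t)^+d\lambda(t)+J\,\mathbf 1\{x=1\}$, with $\lambda\ge0$ and $J\ge0$. Then
$$0\ge\int\phi\,dF-\Pi=\int(\phi-u)\,dG+\int(C_F-C_G)\,d\lambda+J\,(F\{1\}-G\{1\}).$$
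All three terms are nonnegative, so they vanish. This gives parts 2–4 on $X$.

*Step 3: Boundedness.* Either $\phi$ is affine just below $1$, or there are $t\uparrow1$ with $C_G(t)=C_F(t)>0$. In the second case $G$ has mass above each such $t$, so part 2 gives $\phi(t)\le1$. If $1\notin X$, set $\phi(1)=\phi(1-)$. ∎

### Proof of Lemma 2

Monotonicity of $S$ is immediate. Fix $j\ge3$, let $N'$ be $N$ without firm $j$, and put $W_r=\mathbb E\,w_{N'+r}$. Convolution with a Bernoulli law preserves log-concavity, so $W_2^2\ge W_1W_3$. Therefore
$$1-\theta=\frac{p_jW_2+(1-p_j)W_3}{p_jW_1+(1-p_j)W_2}$$
is nondecreasing in $p_j$.

The support of $N$ is an integer interval $\{m,\dots,m'\}$. If $S>0=R$, then $w_{m+1}=\dots=w_{m'+2}=S$. Log-concavity forces $w_1=\dots=w_{m+1}$, so $S=1$. ∎

### Proof of Lemma 3

The function $\Delta$ is right-continuous and has bounded variation. Set $\Delta(0-)=0$.

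*Step 1: Crossings.* Let $s<t$ and $\Delta(s)\le y<\Delta(t)$. We show that $\{v\in(s,t]:\Delta(v)>y\}$ has positive $M_1$-measure. The same holds with $[s,t]$ in place of $(s,t]$ if instead $\Delta(s-)\le y<\Delta(t)$.

Suppose the set is null. Let $\tau$ be the infimum of the $v\in[s,t]$ for which $\Delta>y$ on $[v,t]$. Since $M_1(\tau,t]=0$, we have $\Delta(\tau)\ge\Delta(t)>y$. Thus $\tau$ belongs to the null set, and $\Delta(\tau-)\ge\Delta(\tau)>y$. This contradicts the definition of $\tau$ if $\tau>s$, and the hypothesis if $\tau=s$.

By (b), the interval contains a point with $\Delta>y$ and $\psi\le-R\Delta$. Call it an *upcrossing* of $y$. Symmetrically, a fall from at least $y$ to below $y$ produces a *downcrossing*, where $\Delta<y$ and $\psi\ge-R\Delta$.

*Step 2: We show that $\Delta(a-)\psi(a)\le0$ at every zero $a<1$ of $D$.* Suppose not. By symmetry, take $\Delta(a-)>0$ and $\psi(a)>0$. Then $a$ ends a component $(a',a)$ of $\{D<0\}$, on which $\psi$ is concave.

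This component contains an upcrossing of $0$, where $\psi\le0$. Hence there is $z\in(a',a)$ with $\psi<0$ on $[a',z)$ and $\psi>0$ on $(z,a]$. By concavity,
$$\frac{|\psi(a')|}{z-a'}\ge\frac{\psi(a)}{a-z}.$$

No nonnegative level has an upcrossing in $(z,a)$, so $\Delta\ge\Delta(a-)$ there. No nonpositive level has a downcrossing in $[a',z)$, so $\Delta\ge\min\{\Delta(a'-),0\}$ there. Since $\int_{a'}^a\Delta=0$, we obtain $\Delta(a'-)<0$ and
$$|\Delta(a'-)|\,(z-a')\ge\Delta(a-)\,(a-z).$$

Multiplying the two inequalities gives $\Delta(a'-)\psi(a')\ge\Delta(a-)\psi(a)>0$. In particular $a'>0$, and the argument repeats indefinitely. Because $\psi$ is bounded, the left limits of $\Delta$ at these zeros stay away from zero while alternating in sign. This contradicts bounded variation.

*Step 3: One reversal forces another.* By symmetry, let $q$ lie in a component $(a,c)$ of $\{D>0\}$, so that $\Delta(q)<0<\psi(q)$.

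Some $p\in[a,q)$ satisfies $\psi(p)\le0\le\Delta(p)$. If $\Delta(a-)>0$, take $p=a$ and use Step 2; here $\Delta(a)\ge0$ because $D>0$ just after $a$. Otherwise take an upcrossing of $0$, which exists because $D(q)>0$.

By convexity, $\psi\ge\psi(q)$ on $[q,c]$. Let $\bar R>0$ bound $R$, and put $y=\max\{\Delta(q),-\psi(q)/\bar R\}<0$. An upcrossing of $y$ would have $\psi<\psi(q)$. Hence $\Delta\le y$ on $[q,c]\cap[0,1)$. If $c=1$, the lemma follows.

If $c<1$, then $\Delta(c)<0<\psi(c)$, so a component of $\{D<0\}$ begins at $c$. It contains an upcrossing $q'$ of $0$. By (c), $R(q')>0$, so $\psi(q')<0<\Delta(q')$. We can repeat the argument from $q'$ with signs reversed. It remains to show that this process reaches $1$ in finitely many rounds.

*Step 4: Reversals do not die out.* At each zero $v<1$ produced by Step 3, define
$$\omega(v)=\int_0^{|\psi(v)|}\min\Big\{|\Delta(v)|,\frac{e}{R(v)}\Big\}\,de>0.$$
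Let $a<c<1$ be consecutive such zeros. By symmetry, assume $\Delta(a)>0>\psi(a)$ and $\Delta(c)<0<\psi(c)$. Let $z$ be the unique zero of the convex function $\psi$ in $(a,c)$, and put
$$\kappa_-=\frac{|\psi(a)|}{z-a}\ \le\ \kappa_+=\frac{\psi(c)}{c-z},\qquad \Lambda=\frac{S(c)}{S(a)}\ge1.$$
By (c), $R(t)\le\Lambda R(s)$ whenever $a\le s\le t\le c$.

First take $v\in[a,z)$. Any downcrossing $s\in(a,v]$ satisfies $R(s)\Delta(s)\ge-\psi(s)\ge\kappa_-(z-v)$. Step 1 therefore gives
$$\Delta(v)\ge\min\Big\{\Delta(a),\frac{\kappa_-(z-v)}{\Lambda R(a)}\Big\}.$$
Integrating, $D(z)\ge\omega(a)/(\Lambda\kappa_-)$. Also $\Delta(z)\ge0$, because a downcrossing of $0$ in $(a,z]$ would have $\psi>0$.

Next take $v\in(z,c]$ with $\Delta(v)<0$. Each level $y\in(\Delta(v),0)$ has a downcrossing $s\in(z,v]$. Since $\psi$ increases on $[z,c]$, we get $R(s)|y|\le\psi(s)\le\psi(v)$. Thus
$$R(t)\,|\Delta(v)|\le\Lambda\psi(v)\qquad(v\le t\le c). \tag{3}$$
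Moreover, $\Delta(c)\le\Delta(v)/\Lambda$. Otherwise an upcrossing $t\in(v,c]$ of that level would give $\psi(t)<R(t)|\Delta(v)|/\Lambda\le\psi(v)$.

Combining this with (3) at $t=c$ and $\psi(v)\le\kappa_+(v-z)$ yields
$$-\Delta(v)\le\Lambda\min\Big\{|\Delta(c)|,\frac{\kappa_+(v-z)}{R(c)}\Big\}.$$
This also holds when $\Delta(v)\ge0$. Integrating, $D(z)\le\Lambda\,\omega(c)/\kappa_+$.

The two bounds on $D(z)$ imply
$$S(c)^2\,\omega(c)\ge S(a)^2\,\omega(a).$$
Since $S$ and $\psi$ are bounded and $\omega\le|\psi||\Delta|$, the values of $|\Delta|$ at successive zeros stay away from zero. Their signs alternate, so bounded variation permits only finitely many rounds. ∎

### Proof of Proposition 1

Normalize the hull of the support of $F=F_1=F_2$ to $[0,1]$. Let $\phi_1,\phi_2$ come from Lemma 1. Put $\psi=\phi_1-\phi_2$ on $[0,1)$, extended continuously to $1$, and let $M_i$ be the restriction of $G_i$ to $[0,1)$.

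It suffices to show that $D=0$ wherever $S>0$, since taking right derivatives then gives $\Delta=0$. Suppose instead that $S(v_0)>0$ and, without loss, $D(v_0)>0$.

*Step 1: We verify (a) and (b).* Where $D>0$, we have $C_{G_2}<C_{G_1}\le C_F$. Thus $\phi_2$ is affine and $\psi$ is convex. Next, $M_1$-almost everywhere,
$$\psi(v)\le u_1(v+)-u_2(v+)=-R(v)\Delta(v).$$
The remaining halves of (a) and (b) are symmetric.

*Step 2: We verify (c).* Let $(a,c)$ be the component of $\{D>0\}$ containing $v_0$. By (2), $\phi_2(v_0)\ge S(v_0)G_1(v_0)>0$. Being affine and nonnegative, $\phi_2$ is positive throughout $(a,c)$.

By Step 1 of the preceding proof, we can choose a downcrossing $q\in(a,c)$ of $0$ with $\phi_2(q)=u_2(q)$. Then $S(q)>0$, and Lemma 2 shows that $R/S$ is nonincreasing on $[q,1)$.

Suppose $R(v)=0$ for some $v\in[q,1)$. Lemma 2 gives $u_i(v+)=1$ for $i=1,2$. If $G_i(v)<1$, some $x>v$ has $\phi_i(x)=u_i(x)\le1\le\phi_i(v)$. A convex nondecreasing function with this property is at least $1$ everywhere, so firm $i$ would earn $1$. Hence $G_1(v)=G_2(v)=1$ and $\Delta(v)=0$.

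In particular, $R(q)>0$, so $\psi(q)>0$ and (c) holds.

*Step 3: The top of the support.* Apply Lemma 3, relabeling the firms if necessary. Put $x_i=G_i(1-)$, so that $0<x_1<x_2$. Then $G_2\{1\}<G_1\{1\}\le F\{1\}$.

By Lemma 1, $\phi_2$ is affine on $[p,1]$, with $\phi_2(1)\ge u_2(1)>0$. Also $\phi_1(1-)\le\phi_1(1)=u_1(1)$. Therefore
$$0<\frac{\psi(1)}{\phi_2(1)}\le\frac{u_1(1)}{u_2(1)}-1. \tag{4}$$

Let $\theta^*=\lim_{v\uparrow1}R(v)/S(v)$, and define the strictly increasing function
$$\ell(t)=\frac{t(x_2-x_1)}{1-t(1-x_1)}\qquad(0\le t\le1).$$
At $v=1$, the integrands in (1) for firms 1 and 2 are
$$S_\xi\,[1-\theta_\xi(1-\xi)(1-x_2)]\quad\text{and}\quad S_\xi\,[1-\theta_\xi(1-\xi)(1-x_1)].$$
Here $S_\xi$ and $\theta_\xi$ are evaluated at $p_j=G_j(1-)+\xi G_j\{1\}$, so $\theta_\xi\le\theta^*$. The ratio of the integrands is at most $1+\ell((1-\xi)\theta^*)$. Thus (4) forces $\theta^*>0$ and
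$$\psi(1)/\phi_2(1)<\ell(\theta^*). \tag{5}$$

Since $\Delta(p)\ge0>\Delta(1-)$, firm 2 has mass in $(p,1)$. Choose a sequence of points $s\in(p,1)$ with $\phi_2(s)=u_2(s+)$ and $x_1<G_2(s)\to x_2$. At each, $S(s)\ge\phi_2(s)>0$. Using (2), $\theta(s)\ge\theta^*$, and $G_1(s)\le x_1$,
$$\frac{\psi(s)}{\phi_2(s)}\ge\frac{\theta^*(G_2(s)-x_1)}{1-\theta^*(1-x_1)}\longrightarrow\ell(\theta^*).$$

On $[s,1]$, the ratio $\psi(v)/(v-p)$ is positive and nondecreasing, because $\psi$ is convex and $\psi(p)\le0$. So is $(v-p)/\phi_2(v)$, because $\phi_2$ is affine and nonnegative. Their product is therefore nondecreasing. Hence $\psi(1)/\phi_2(1)\ge\ell(\theta^*)$, contradicting (5). ∎

### Proof of Proposition 2

Normalize the hull of the common support to $[0,1]$, and let $\mu$ be the mean.

*Step 1: Symmetry.* With positive probability, a given firm draws at most $\mu$, all rivals draw at least $\mu$, and the firm loses every tie. No firm therefore earns $1$.

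Let $b_i$ be the bottom of the support of $G_i$, and let $b=b_l=\max_ib_i$. For every pair of firms, $S(v)>0$ when $v>b$. Proposition 1 and continuity give
$$\int_0^bG_i=C_{G_i}(b)-C_{G_l}(b)=0.$$
Thus all strategies vanish below $b$ and coincide above it.

*Step 2: At most one symmetric equilibrium.* The polynomial $\Psi(x)=U(x,\dots,x)$ has $\Psi'>0$ on $(0,1)$. Let $G\ne\tilde G$ be symmetric equilibria, with payoffs $u,\tilde u$ and multipliers $\phi,\tilde\phi$. An atom at $v<1$ would give $u(v)<u(v+)$, contrary to Lemma 1. Hence neither has an atom below $1$. Put
$$P(x,y)=\int_0^1\Psi'(tx+(1-t)y)\,dt,$$
so that $\Psi(x)-\Psi(y)=P(x,y)(x-y)$.

We apply Lemma 3 after reflection. Let $M_1,M_2$ be the images of $G,\tilde G$ under $v\mapsto1-v$, with their common mass at $0$ removed. For $v>0$, put
$$\psi(v)=\phi(1-v)-\tilde\phi(1-v),\qquad R(v)=P\big(G(1-v),\tilde G(1-v)\big).$$
Extend $\psi$ continuously to $0$ and set $R(0)=0$. Then $D(v)=C_G(1-v)-C_{\tilde G}(1-v)$, and $\Delta(v)=\tilde G(1-v)-G(1-v)$ for $v>0$. Condition (a), and condition (b) away from $0$, follow as in Proposition 1.

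For (b) at $0$, suppose $G\{1\}>\tilde G\{1\}$. The payoff $u(1)$ is the average of $\Psi$ over $[1-G\{1\},1]$. Lemma 1 therefore gives $\psi(0)\le u(1)-\tilde u(1)\le0$. The opposite case is symmetric.

For (c), note that $P>0$ on $[0,1]^2$ except possibly at $(0,0)$ and $(1,1)$. A downcrossing of $0$ in a component of $\{D>0\}$, or an upcrossing in a component of $\{D<0\}$, supplies $q$.

The rectangle $[0,G(1-q)]\times[0,\tilde G(1-q)]$ excludes $(1,1)$. On it, $P_x,P_y\ge-KP$ for some $K>0$. Near the origin this holds because $\Psi''/\Psi'$ is bounded below on $(0,\frac12]$, and elsewhere by compactness. Thus $S(v)=\exp\{-K[G(1-v)+\tilde G(1-v)]\}$ satisfies (c).

Lemma 3 gives $\Delta(1-)\ne0$. But $\Delta(1-)=\tilde G\{0\}-G\{0\}=0$, a contradiction.

*Step 3: Existence.* The set $\mathrm{MPC}(F)$ is convex and weakly compact. Payoffs are linear in own strategy and have constant sum. By (F3), only payoff security remains.

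Put $\underline u_i(v)=U((G_j(v-))_{j\ne i})$ for $v<1$, and $\underline u_i(1)=u_i(1)$. This function is nondecreasing and at most $u_i$. For fixed $v$, it is lower semicontinuous in the rivals' strategies, because each $G_j(v-)$ is. By Fatou's lemma, so is $\int\underline u_i\,dG'$ for fixed $G'$.

Fix $\varepsilon,\delta\in(0,1)$ and $0<\eta\le\min\{\delta/2,\ \varepsilon C_F(1-\delta/2)\}$. Modify a draw from $G_i$ by adding $\eta$ if it is below $1-\delta$, and then replacing it by $0$ with probability $\varepsilon$. Call the resulting law $\nu$.

We have $C_\nu\le C_{G_i}$ above $1-\delta/2$, and $C_\nu\le(1-\varepsilon)C_F+\eta\le C_F$ on $[0,1-\delta/2]$. By (F1), some feasible $G'$ dominates $\nu$. Then
$$\int\underline u_i\,dG'\ge(1-\varepsilon)\Big(\int u_i\,dG_i-G_i[1-\delta,1)\Big).$$
Taking $\varepsilon$ and $\delta$ small proves payoff security. ∎

### Proof of Proposition 3

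We use the following sufficient condition. Suppose $\phi_i\ge u_i$ is continuous, convex and piecewise affine, equals $u_i$ almost surely under a feasible $G_i$, and has kinks only where $\int_0^v(F_i-G_i)=0$. Then $G_i$ is a best response, since every feasible $G'$ satisfies
$$\int u_i\,dG'\le\int\phi_i\,dF_i=\int\phi_i\,dG_i=\int u_i\,dG_i.$$

*Step 1: A family of equilibria.* Let $a_k=k/4$, and call $[a_{k-1},a_k)$ cell $k$. Take eight parameters
$$\sigma=(B_0,B_1,B_2,B_3,\Phi_1,\Phi_2,\Phi_3,T),\qquad \tfrac34<T<1,$$
and put $\Phi_0=0$ and $B_4=\Phi_4=1$. At the knots $a_0,a_1,a_2,a_3,T$, let $\phi_A$ linearly interpolate the values $B_k^2$, and let $\phi_B$ interpolate the values $\Phi_k$. Extend the last pieces affinely. Define
$$B=\sqrt{\phi_A},\qquad A=\phi_B/\sqrt{\phi_A}\quad\text{on }[0,T],\qquad A=B=1\quad\text{on }[T,1].$$

Call $\sigma$ *admissible* if $B_0>0$, both multipliers have positive and strictly increasing slopes, and $A'>0$ on each closed piece of $[0,T]$.

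Let $F_A,F_B$ be the grid priors whose distribution functions equal, on each cell, the averages of $A,B$ over that cell. The integrals $\int_0^v(F_A-A)$ and $\int_0^v(F_B-B)$ vanish on the grid and are positive elsewhere. Under $(A,B,B)$, firm 1's payoff is $B^2$, except at $0$, where it is smaller and $A$ has no mass. Each rival's payoff is $AB$. Hence every admissible $\sigma$ gives an equilibrium for $(F_A,F_B,F_B)$.

*Step 2: Averages.* Consider a piece on which $B$ runs from $x$ to $y$ and $\phi_B$ runs from $P$ to $Q$. Integrating with $B$ as the variable, the averages of $B$ and $A$ are
$$m(x,y)=\frac{2(x^2+xy+y^2)}{3(x+y)},\qquad \alpha=\frac{2\,[P(x+2y)+Q(2x+y)]}{3(x+y)^2}. \tag{6}$$
Holding $m$ fixed requires
$$(x+2y)\,d(x^2)+(2x+y)\,d(y^2)=0. \tag{7}$$
Write $\rho=P/x^2$, $\rho'=Q/y^2$, $dP=\tau\,d(x^2)$, and $dQ=\tau'\,d(y^2)$. Under (7), differentiation gives
$$\tfrac32(x+y)^2\,d\alpha=(2x+y)\,\big[\tau'-\tau-\chi(x,y)(\rho'-\rho)\big]\,d(y^2), \tag{8}$$
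where
$$\chi(x,y)=\frac{3xy}{2(x+2y)(2x+y)}.$$

*Step 3: Fixing seven of the eight averages.* Let $(\kappa_1,\kappa_2,\kappa_3)=(3.5,\,3.6,\,1.9)$, and let $\varepsilon>0$ be small. On cells $k=1,2,3$, require the averages of $B$ and $A$ to be $\varepsilon^{4-k}$ and $\kappa_k\varepsilon^{4-k}$. Require also $\int_{3/4}^1(1-B)=1/24$.

Given $s=B_0/B_1\in[\frac12,\frac9{10}]$, these equations successively determine $B_1,B_2,B_3,T,\Phi_1,\Phi_2,\Phi_3$ as analytic functions of $s$. Put $\rho_k=\Phi_k/B_k^2$. From (6),
$$\rho_1=\frac{7(1+s)(1+s+s^2)}{2(1+2s)}<7.$$
As $\varepsilon\to0$, uniformly in $s$,
$$B_k/\varepsilon^{4-k}\to\tfrac32\quad\text{and}\quad\rho_k\to\kappa_k\quad(k=2,3),\qquad T\to\tfrac78.$$

These parameters are admissible for small $\varepsilon$. The successive slopes of each multiplier have orders $\varepsilon^6,\varepsilon^4,\varepsilon^2,1$. On each piece,
$$\frac{dA}{dB}=2\,\frac{Q-P}{y^2-x^2}-\frac{\phi_B}{\phi_A},$$
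and $\phi_B/\phi_A$ lies between $\rho_{k-1}$ and $\rho_k$. The quotient $(Q-P)/(y^2-x^2)$ exceeds $\rho_1$ on the first piece. On the other pieces it tends to $\kappa_2$, $\kappa_3$, and $1$. Positivity follows from $7<2\kappa_2$, $\kappa_2<2\kappa_3$, and $\kappa_3<2$.

*Step 4: The eighth average is non-monotone.* Let $m_4,\alpha_4$ be the averages of $B,A$ on $[\frac34,T]$. The priors depend on $s$ only through
$$Z(s)=\int_{3/4}^1(1-A)=\frac1{24}\cdot\frac{1-\alpha_4}{1-m_4}.$$
Write $x=B_3$. Since $dB_1/ds<0$, two applications of (7) give $dx/ds<0$.

Let $\tau_k=d\Phi_k/d(B_k^2)$ along the curve. We have $\tau_0=\rho_0=0$, and $\chi\to0$ on cells 2 and 3. By (8),
$$\tau_3\to\tau_1=\chi(s,1)\rho_1=\frac{21s(1+s)(1+s+s^2)}{4(2+s)(1+2s)^2}.$$
From (6), both $m_4$ and $\alpha_4$ equal $\frac23+O(x^2)$, and
$$\frac{dm_4}{d(x^2)}=\frac23-x+O(x^2),\qquad \frac{d\alpha_4}{d(x^2)}=\frac23(2\tau_3-1)+O(x).$$
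Consequently $d\log Z/d(x^2)\to4(1-\tau_1)$. Now $\tau_1(\frac12)<0.69$ and $\tau_1(\frac9{10})>1.07$. For small $\varepsilon$, therefore, $Z'(\frac12)<0<Z'(\frac9{10})$, and $Z$ has an interior minimizer $s^*$.

Integrating by parts, firm 1's market share is
$$\pi=1-\sum_{k=1}^3\kappa_k\varepsilon^{4-k}(B_k^2-B_{k-1}^2)-\alpha_4(1-x^2).$$
At $s^*$, we have $d\alpha_4=\frac{1-\alpha_4}{1-m_4}\,dm_4$. By (7), each $d(B_k^2)/d(x^2)$ is bounded, and $d(B_2^2)/d(x^2)\to-\frac12$. Hence, at $s^*$,
$$\frac{d\pi}{d(x^2)}=x-\tfrac32\kappa_3\varepsilon+o(\varepsilon)=\tfrac32(1-\kappa_3)\,\varepsilon+o(\varepsilon)\ne0.$$

Fix such an $\varepsilon$. Since $Z$ is analytic and nonconstant, there are $s'<s^*<s''$ with $Z(s')=Z(s'')$, with $Z'\ne0$ at both, and with $\pi(s')\ne\pi(s'')$. These are two equilibria for the same priors.

At each, the map from $\sigma$ to the eight cell averages has nonsingular Jacobian. Indeed, the seven equations of Step 3 are triangular with nonzero diagonal, and $Z'\ne0$. The next two steps show that each equilibrium persists under perturbation.

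*Step 5: Part (i).* Add four small parameters $g_1,g_2,g_3,\gamma$. Let $g$ interpolate $0,g_1,g_2,g_3,0$ at the knots. Set $\phi_1=\phi_A$, $\phi_2=\phi_B+g$, and $\phi_3=\phi_B-g$. For $\{i,j,l\}=\{1,2,3\}$, put
$$G_i=\sqrt{\phi_j\phi_l/\phi_i}\quad\text{on }(0,T],$$
extended by continuity to $0$ and by $1$ above $T$.

If $\gamma>0$, modify the profile on $[0,\sqrt\gamma]$ by holding $G_2$ at $G_2(\sqrt\gamma)$ and setting $G_3=\phi_1/G_2$ and $G_1=\phi_3/G_2$. Firm 2 now has a gap. On the gap, $G_1G_3\le\phi_2$, because $\phi_1\phi_3/\phi_2$ is increasing. If $\gamma<0$, make the same modification on $[0,\sqrt{|\gamma|}]$ with firms 2 and 3 exchanged. As in Step 1, the profile is an equilibrium for the priors given by its cell averages.

The map from the twelve parameters to the twelve cell integrals is continuous. It is differentiable at each of our two equilibria, where $g=0$ and $\gamma=0$. To first order, $(g,\gamma)$ leaves the integrals of $G_1$ and $G_2+G_3$ unchanged, while
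$$\int_{\text{cell }k}(G_2-G_3)\ \approx\ -2\int_{\text{cell }k\,\cap\,[0,T]}\frac gA\;+\;\mathbf 1\{k=1\}\,B'(0)\,\gamma.$$
Cells $4,3,2,1$ successively determine $g_3,g_2,g_1,\gamma$. Together with Step 4, this shows that the derivative is invertible.

By Brouwer's theorem, every neighborhood of either parameter point maps onto a neighborhood of the common priors. Choose the two parameter neighborhoods so that their ranges of $\pi$ are disjoint. This proves (i).

*Step 6: Part (ii), construction.* Let $h(\zeta)=6\zeta(1-\zeta)$ on $[0,1]$. Spread each atom of $F_A,F_B$ at $a_k<1$ over $[a_k,a_k+\eta]$ with shape $h$, and the atom at $1$ over $[1-\eta,1]$. Let $\mathcal O_\eta$ be the nonempty open set of pairs of positive continuous densities at distance less than $\eta$ from the result. Write $\hat F_A,\hat F_B$ for the distribution functions of a pair in $\mathcal O_\eta$.

Treat $\sigma$ and seven knots as unknowns. A common knot $b$ replaces $a_0$, and knots $z_{i,k}$ replace $a_k$ for $i\in\{A,B\}$ and $k=1,2,3$. Each has the form $a_k+\eta\zeta$, with its own $\zeta\in(0,1)$. Interpolate $\phi_A,\phi_B$ at their respective knots. On $[0,b]$, extend $\phi_A$ affinely and set $\phi_B=0$, $A=0$, and $B=\hat F_B$. On $(b,T]$, set
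$$A(v)=\max_{b\le t\le v}\frac{\phi_B(t)}{\sqrt{\phi_A(t)}},\qquad B=\frac{\phi_B}{A},$$
and put $A=B=1$ above $T$. The running maximum gives firm 1 a gap where needed.

On $(b,T]$, both functions are nondecreasing and uniformly Lipschitz, and they differ from those of Step 1 by $O(\eta)$. Moreover, $AB=\phi_B$ and $B^2\le\phi_A$, with equality on the support of $A$.

Writing $G_A=A$ and $G_B=B$, impose fifteen equations:
$$\int_0^z(\hat F_i-G_i)=0\quad(z=z_{i,1},z_{i,2},z_{i,3},1),\qquad \hat F_i(z_{i,k})=G_i(z_{i,k}),\qquad \hat F_B(b)=B_0.$$
These are continuous in the unknowns $(\sigma,\zeta)$. As $\eta\to0$, they converge locally uniformly in the unknowns, and uniformly over $\mathcal O_\eta$. The first eight limits fix the eight cell averages. The other seven are
$$F_i(a_k-)+F_i\{a_k\}\int_0^\zeta h=G_i(a_k).$$

Each of these seven has an interior solution $\zeta$, because $G_i(a_k)$ lies strictly inside the jump of $F_i$. The limiting Jacobian is block triangular and nonsingular. Brouwer degree is stable under uniform perturbations. Hence, for small $\eta$, every pair in $\mathcal O_\eta$ has a solution near each of our two equilibria.

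*Step 7: Part (ii), verification.* We show that $\int_0^v(\hat F_i-G_i)\ge0$. Outside fixed small neighborhoods of the grid, this follows from strict positivity in Step 1. Near $1$, it follows from $G_i=1$.

Near an interior grid point, $G_i$ stays in a compact subinterval of the interior of the jump of $F_i$. Wherever $\hat F_i$ takes values in that subinterval, its slope is of order $1/\eta$. Thus $\hat F_i-G_i$ crosses zero exactly once, upward, at $z_{i,k}$. The integral attains its local minimum of zero there.

The same argument shows that, near $0$, the function $\hat F_B-\sqrt{\phi_A}$ crosses zero once, upward, at $b$. This gives feasibility of $B$ near $0$, and also $B^2\le\phi_A$ on $[0,b]$. Finally, $\hat F_A\ge A$ near $0$, because $A$ vanishes up to $b$ and is small just after it, while $\hat F_A(b)$ stays away from zero.

Both multipliers are convex, with kinks only where the corresponding integral vanishes. Each solution is therefore an equilibrium. Firm 1's market shares converge to $\pi(s')$ and $\pi(s'')$ as $\eta\to0$, so they differ for small $\eta$. ∎
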